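\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}[1]{\widehat{#1}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\Op}{O_{\mathbb P}}
\DeclareMathOperator{\var}{var}

\begin{document}

\title{\bf On the asymptotics of the extended\\ promotion time cure model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We revisit the nonparametric maximum likelihood estimator in the cure model of \citet{pve2018}. Their main result gives the consistency, the linear expansions and the Gaussian limits of the estimated regression vector and cumulative hazard. The relative risk need be neither log-linear nor twice differentiable, and the original proof rests on empirical process theory. We prove the full result, under the same assumptions, without entropy bounds, Donsker classes, second derivatives or a martingale central limit theorem. A single remainder governs both estimators. Doob's inequality bounds it at each fixed parameter value, and integrating that bound against a singular weight controls it at the estimated value.
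\end{abstract}

\section{Introduction}

In survival analysis, the effect of covariates $X\in\R^d$ on a lifetime $T$ is most often described by the proportional hazards model of \citet{cox1972}. When part of the population is cured, so that $T=+\infty$ has positive probability, the cumulative hazard has to stay bounded. The promotion time cure model \citep{yakovlev1996} has this feature, and so does the extension proposed by \citet{pve2018}, in which the conditional survival function is
\begin{align}\label{model}
S(t|x)=\exp\{-g(\gamma,x)\,\theta F(t)\}.
\end{align}
Here $g$ is a known positive function, $\gamma\in\R^q$, $\theta>0$, and $F$ is an absolutely continuous distribution function. The main result of that paper (its Propositions 2--4) describes the large sample behaviour of the nonparametric maximum likelihood estimator (NPMLE) $(\w\gamma,\w\Lambda)$ of $\gamma$ and $\Lambda=\theta F$. A journal version appeared as \citet{beyhum2022}; our statements and comparisons refer to the 2018 text only.

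For $g(\gamma,x)=\exp(\gamma^Tx)$, results of this kind go back to \citet{tsiatis1981} and \citet{ag1982}. The latter combine the convergence of the Hessian with Lenglart's inequality and Rebolledo's central limit theorem. \citet{hp1993} give a short treatment of $\w\gamma$ based on the concavity of the log partial likelihood, and \citet{ln2013} obtain a finer expansion of $\w\Lambda$ by empirical process methods. The martingale approach was extended to twice differentiable relative risks by \citet{ps1983}.

In model (\ref{model}) there is no concavity, and the gradient of $g$ is only assumed to be Lipschitz, so the Hessian may not exist. One is then left with martingale integrals whose integrands depend on $\w\gamma$ and are therefore not predictable. \citet{pve2018} handle them with seven lemmas on empirical processes. These involve six Glivenko--Cantelli classes, a Donsker class indexed by functions of bounded variation, uniform entropy bounds for a class of quotients, and total variation bounds for the estimated weights.

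Our purpose is to show that this apparatus can be removed at no cost in generality. The simplification has three ingredients.
\begin{enumerate}[(i)]
\item The score and the error of the cumulative hazard are treated as the coordinates of one integral. There is then one remainder to bound, and both expansions are read off one formula.
\item This remainder is bounded only at \emph{deterministic} values of $\gamma$, where its integrand is predictable. Its mean is $O(|\gamma-\gamma_0|^2+n^{-1})$, by Doob's inequality and the formula for the variance of a sample mean. No uniform convergence of the risk set averages is needed, either in time or in $\gamma$.
\item The random value $\w\gamma$ is reached by averaging (Lemma \ref{lem}). A Lipschitz function that is large at one point is large on a ball, and Fubini's theorem and Markov's inequality show that this is unlikely.
\end{enumerate}
The other tools are the ordinary law of large numbers and central limit theorem, the mean and variance formulas for counting process integrals, and the standard characterization of weak convergence in $\ell^\infty$.

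Several steps are borrowed. The centring identities behind (i) and the identification argument are those of \citet{pve2018}, and the former are familiar from \citet{ag1982}. The conclusion of Lemma \ref{lem} has the form of Lemma 3 of \citet{huber1967}, which concerns independent sums and is proved by subdividing the parameter set into cubes. Controlling a path by a weighted integral is in the spirit of \citet{grr1970}. The tightness argument follows the classical proof of Donsker's theorem \citep{billingsley1968}. Our contribution is the reduction (ii)--(iii).

Section \ref{s2} sets up the notation and recalls the estimator. Section \ref{s3} states the assumptions and the results, which are proved in the Appendix.

\section{The observations and the estimator}\label{s2}

\subsection{Framework}

The lifetime $T$ is right censored by a variable $C$. We observe $n$ independent copies $(Y_i,\delta_i,X_i)$ of $(Y,\delta,X)$, where $Y=\min(T,C)$, $\delta=1\{T\le C,\ T<+\infty\}$, and $X$ has support $\mathcal S$. Model (\ref{model}) holds with parameters $(\gamma_0,\theta_0,F_0)$, and $\Lambda_0=\theta_0F_0$. We write $g_\gamma=g(\gamma,\cdot)$, shorten the subscript $\gamma_0$ to $0$, and often omit the arguments $X$ and $u$. The gradient in $\gamma$ is $\nabla$, and $|\cdot|$ is the Euclidean norm.

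Assumption (H1) below provides a finite threshold $\tau$ after which no event occurs. In particular $\Lambda_0(\tau)=\theta_0$. Time integrals therefore run over $[0,\tau]$, and $\int_0^y$ stops at $\min(y,\tau)$. For $u\in[0,\tau]$, put
\begin{align*}
N(u)=\delta1\{Y\le u\},\qquad R(u)=1\{Y\ge u\},\qquad M(u)=N(u)-\int_0^ug_0(X)R\,d\Lambda_0 .
\end{align*}
The symbol $P_n$ denotes the average over the $n$ subjects. For instance, $P_n\int H\,dM$ stands for $n^{-1}\sum_{i=1}^n\int H_i(u)\,dM_i(u)$.

Consider the filtration generated at time $y$ by all the covariates and by the events and censorings observed up to $y$. When $T$ and $C$ are independent given $X$, the $M_i$ are orthogonal martingales, and the following textbook facts hold for predictable processes $H_1,\dots,H_n$ \citep[Chapters 1 and 2]{fh1991}. If the $H_i$ are nonnegative, then
\begin{align}\label{mean}
E\Big[P_n\int H\,dN\Big]=E\Big[P_n\int Hg_0R\,d\Lambda_0\Big].
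\end{align}
If they are vector valued and $\|H\|^2:=E[P_n\int|H|^2g_0R\,d\Lambda_0]$ is finite, then $y\mapsto P_n\int_0^yH\,dM$ is a centred square integrable martingale, with
\begin{align}\label{iso}
\var\Big(P_n\int_0^yH\,dM\Big)=n^{-1}E\Big[P_n\int_0^yHH^Tg_0R\,d\Lambda_0\Big].
\end{align}
Doob's $L_2$ inequality then gives
\begin{align}\label{doob}
E\sup_y\Big|P_n\int_0^yH\,dM\Big|\le2n^{-1/2}\|H\| .
\end{align}

\subsection{Nonparametric maximum likelihood}

Let $Q_\gamma(u)=E[g_\gamma R(u)]$ and $\w Q_\gamma(u)=P_n[g_\gamma R(u)]$, and define
\begin{align*}
L_n(\gamma)=P_n\int\log\big(g_\gamma/\w Q_\gamma\big)\,dN,\qquad
\w\Lambda_\gamma(y)=P_n\int_0^y\frac{dN}{\w Q_\gamma}.
\end{align*}
The NPMLE consists of a measurable maximizer $\w\gamma$ of the log partial likelihood $L_n$ and of the Breslow-type estimator $\w\Lambda=\w\Lambda_{\w\gamma}$. As in the proofs of \citet{pve2018}, the maximum is taken over the compact set $B$ on which the assumptions bear. The parameter $\theta_0$ and the cure probability $p_0(x)=\exp\{-g_0(x)\theta_0\}$ are estimated by $\w\theta=\w\Lambda(\tau)$ and $\w p(x)=\exp\{-g_{\w\gamma}(x)\w\theta\}$.

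\section{Asymptotics}\label{s3}

The assumptions and conclusions below are those of \citet{pve2018}. Their envelopes $m_1,M_1,M_2$ are renamed $m,G_1,G_2$, and their $\ell_1$-norm is replaced by the equivalent Euclidean norm.

\subsection{Consistency of $\w\gamma$}

The first two assumptions identify $\gamma_0$. The next two concern the regularity of $g$.
\begin{enumerate}
\item[(H1)] Given $X$, the variables $T$ and $C$ are independent. Almost surely, $\PP(C>\tau|X)>0$ and $\PP(T=+\infty|X)>0$. Also, $\PP(\tau<T<+\infty)=0$.
\item[(H2)] If $g_0(X)/g_\gamma(X)$ is almost surely constant, then $\gamma=\gamma_0$.
\item[(H3)] The set $B\subset\R^q$ is compact and has $\gamma_0$ as an interior point.
\item[(H4)] There are functions $m,G_1,c_1$ on $\mathcal S$ such that, for all $\gamma,\gamma'\in B$,
\[
0<m\le g_\gamma\le G_1,\qquad|g_\gamma-g_{\gamma'}|\le c_1|\gamma-\gamma'|,
\]
and $|\log m|$, $|\log G_1|$, $G_1^2$ and $c_1^2$ have finite expectations.
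\end{enumerate}

\begin{proposition}\label{p1}
If (H1)--(H4) hold, then $\w\gamma\to\gamma_0$ in probability.
\end{proposition}

\subsection{Asymptotic normality of $\w\gamma$}

Put $d_\gamma=\nabla g_\gamma/g_\gamma$, $h_0=\nabla Q_0/Q_0$ and
\[
I_0=\int E\big[(d_0-h_0)(d_0-h_0)^Tg_0R\big]\,d\Lambda_0 .
\]
\begin{enumerate}
\item[(H5)] The matrix $I_0$ is invertible.
\item[(H6)] The map $\gamma\mapsto g_\gamma(x)$ is differentiable for each $x\in\mathcal S$. There are functions $G_2,c_2$ on $\mathcal S$ such that, for all $\gamma,\gamma'\in B$,
\[
|\nabla g_\gamma|\le G_2,\qquad|\nabla g_\gamma-\nabla g_{\gamma'}|\le c_2|\gamma-\gamma'|,
\]
and $c_2^2$, $G_2$, $G_2^2/m$, $(c_2+G_2)^2G_1/m^2$ and $G_2^2(c_1+G_1)^2G_1/m^4$ have finite expectations.
\end{enumerate}

\begin{proposition}\label{p2}
If (H1)--(H6) hold, then
\begin{align}\label{res1}
\w\gamma-\gamma_0=I_0^{-1}P_n\int(d_0-h_0)\,dM+\op(n^{-1/2}),
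\end{align}
and $n^{1/2}(\w\gamma-\gamma_0)$ converges in distribution to $\mathcal N(0,I_0^{-1})$.
\end{proposition}

The next example, an instance of the modified Cox model of \citet{pve2018}, shows that these assumptions do not provide second derivatives, even at $\gamma_0$.

\begin{example}[no second derivative]
Let $g_\gamma(x)=\exp(\gamma^Tx\,|\gamma^Tx|)$, let $X$ be uniform on $\{0,1\}^2$, let $\gamma_0=(1,0)^T$, and assume (H1) and (H3). Conditions (H2), (H4) and (H6) are immediate. Condition (H5) holds because the values $(0,0)$, $(2,0)$, $(2,2)$ of $d_0$ are not collinear. At $x=(0,1)^T$, however, $g_\gamma(x)=\exp(\gamma_2|\gamma_2|)$ is not twice differentiable at $\gamma_0$.
\end{example}

\subsection{Weak convergence of $\w\Lambda$}

Let $v(y)=\int_0^yQ_0^{-1}\,d\Lambda_0$ and $\mu(y)=\int_0^yh_0\,d\Lambda_0$.

\begin{proposition}\label{p3}
If (H1)--(H6) hold, then
\begin{align}\label{res2}
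\sup_{y\ge0}\Big|\w\Lambda(y)-\Lambda_0(y)-\Big\{P_n\int_0^y\frac{dM}{Q_0}-\mu(y)^T(\w\gamma-\gamma_0)\Big\}\Big|=\op(n^{-1/2}).
\end{align}
After multiplication by $n^{1/2}$, the two terms in braces are asymptotically independent. In $\ell^\infty(\R_{\ge0})$, the process $n^{1/2}(\w\Lambda-\Lambda_0)$ has a tight centred Gaussian weak limit, whose covariance function is $v(\min(y,y'))+\mu(y)^TI_0^{-1}\mu(y')$.
\end{proposition}

\subsection{Estimation of $\theta_0$ and of the cure rate}

Taking $y=\tau$ in Proposition \ref{p3}, and applying the delta method to $(\gamma,\theta)\mapsto\exp\{-g_\gamma(x)\theta\}$ together with (\ref{res1}) and (\ref{res2}), we recover the two corollaries of \citet{pve2018}.

\begin{corollary}
If (H1)--(H6) hold, then $n^{1/2}(\w\theta-\theta_0)$ is asymptotically centred normal with variance $v(\tau)+\mu(\tau)^TI_0^{-1}\mu(\tau)$. For $x\in\mathcal S$ and $u_0(x)=\theta_0d_0(x)-\mu(\tau)$,
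\[
\w p(x)-p_0(x)=-p_0(x)g_0(x)\,P_n\int\big\{Q_0^{-1}+u_0(x)^TI_0^{-1}(d_0-h_0)\big\}\,dM+\op(n^{-1/2}),
\]
and $n^{1/2}(\w p(x)-p_0(x))$ is asymptotically centred normal with variance
\[
p_0(x)^2g_0(x)^2\big\{v(\tau)+u_0(x)^TI_0^{-1}u_0(x)\big\}.
\]
\end{corollary}

\appendix
\section*{Appendices}

Section \ref{appA} derives the propositions from three statements, (\ref{B1}) to (\ref{B3}), which are established in Section \ref{appB}. Section \ref{appC} contains the averaging lemma and depends on nothing else in the paper. The sign $\lesssim$ denotes an inequality up to a nonrandom constant that depends only on the model.

\section{Proofs of the propositions}\label{appA}

We keep the denominators away from zero with a predictable cut-off. Let $G=G_1+c_1+c_2$, where $c_2$ is omitted when only (H1)--(H4) are assumed. Put
\[
a=E[mR(\tau)]/2,\qquad b=2E[G],\qquad\chi(u)=1\big\{P_n[mR(u)]\ge a,\ P_nG\le b\big\}.
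\]
By (H1), $E[R(\tau)|X]>0$ almost surely, so $a>0$. The process $\chi$ is predictable and nonincreasing. It is identically $1$ on the event $A_n=\{\chi(\tau)=1\}$, and $\PP(A_n)\to1$ by the law of large numbers. Whenever $\chi(u)=1$, the map $\gamma\mapsto\w Q_\gamma(u)$ is $b$-Lipschitz on $B$ with values in $[a,b]$. The same is always true of $\gamma\mapsto Q_\gamma(u)$.

\subsection{Proof of Proposition \ref{p1}}

Let $\ell_\gamma=\int\log(g_\gamma/Q_\gamma)\,dN$, which is integrable by (H4), and let $L(\gamma)=E[\ell_\gamma]$. Section \ref{appB} shows that
\begin{align}\label{B1}
L\text{ is continuous on }B\quad\text{and}\quad\sup_B|L_n-L|=\op(1).\tag{B.1}
\end{align}
Since $L(\gamma_0)-L(\w\gamma)\le2\sup_B|L_n-L|$ and $B$ is compact, it remains to check that $\gamma_0$ is the only maximizer of $L$.

Put $r(u,x)=g_\gamma(x)Q_0(u)/\{g_0(x)Q_\gamma(u)\}$. By (\ref{mean}), $E\int r\,dN=\int Q_0\,d\Lambda_0=E\int dN$. Hence
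\[
L(\gamma_0)-L(\gamma)=E\int(r-1-\log r)\,dN=\int E\big[(r-1-\log r)g_0R\big]\,d\Lambda_0\ge0 .
\]
As $\theta_0>0$ and $E[R(u)|X]>0$, equality forces $r(u,X)=1$ almost surely for some $u\le\tau$. Then $g_0(X)/g_\gamma(X)$ is almost surely constant, and $\gamma=\gamma_0$ by (H2). \qed

\subsection{Proof of Propositions \ref{p2} and \ref{p3}}

Let $U\subset B$ be an open ball centred at $\gamma_0$. Put
\[
D=1+(c_2+G_2)/m+c_1G_2/m^2,
\]
so that $E[D^2G_1]<\infty$ by (H4) and (H6). For $\gamma,\gamma'\in U$, the mean value theorem and the inequality $c_2+G_2\le Dg_0$ give
\begin{align}\label{gbound}
|g_\gamma-g_{\gamma'}|\le Dg_0|\gamma-\gamma'|,\qquad
|g_\gamma-g_0-g_0d_0^T(\gamma-\gamma_0)|\le Dg_0|\gamma-\gamma_0|^2 .
\end{align}
By (H4), $|\nabla g_\gamma|\le c_1$ on $U$. We may thus differentiate $Q_\gamma$ under the expectation, which yields $|\nabla Q_0|\le b$ and
\begin{align}\label{orth}
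E\big[\{d_0-h_0(u)\}g_0R(u)\big]=0,\qquad u\in[0,\tau].
\end{align}

\paragraph{One integral for both estimators.}
Define $dM^\gamma=dN-g_\gamma R\,d\Lambda_0=dM-(g_\gamma-g_0)R\,d\Lambda_0$ and, with $\w h_\gamma=\nabla\w Q_\gamma/\w Q_\gamma$, the weights
\[
\w w_\gamma(u,x)=\begin{pmatrix}d_\gamma(x)-\w h_\gamma(u)\\1/\w Q_\gamma(u)\end{pmatrix},\qquad
w(u,x)=\begin{pmatrix}d_0(x)-h_0(u)\\1/Q_0(u)\end{pmatrix}.
\]
Note that $|w|\lesssim D$. On $A_n$ we have $P_n[\w w_\gamma g_\gamma R]=(0,\dots,0,1)^T$ at every $u$, and therefore
\[
\Psi_n(\gamma,y):=P_n\int_0^y\w w_\gamma\,dM^\gamma
=\begin{pmatrix}P_n\int_0^y(d_\gamma-\w h_\gamma)\,dN\\[2pt]\w\Lambda_\gamma(y)-\Lambda_0(y)\end{pmatrix}.
\]
At $y=\tau$, the upper block is the score $\nabla L_n(\gamma)$.

\paragraph{Linearization.}
On $A_n$, replacing $\w w_\gamma$ by $w$ changes $\Psi_n(\gamma,y)$ by at most
\[
W_n(\gamma)=\sup_y\Big|P_n\int_0^yH_\gamma\,dM^\gamma\Big|,\qquad H_\gamma=\chi\,(\w w_\gamma-w),
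\]
where $H_\gamma=0$ when $\chi=0$. By Proposition \ref{p1}, $\w\gamma\in U$ with probability tending to one; we may reset $\w\gamma$ to $\gamma_0$ when this fails. Write $\rho_n(\gamma)=|\gamma-\gamma_0|+n^{-1/2}$. Section \ref{appB} shows that
\begin{align}\label{B2}
W_n(\w\gamma)=\op\big(\rho_n(\w\gamma)\big).\tag{B.2}
\end{align}
Now put $Z_n(y)=P_n\int_0^yw\,dM$ and $J_n(y)=\int_0^yP_n[wd_0^Tg_0R]\,d\Lambda_0$. By (\ref{gbound}),
\[
\sup_y\Big|P_n\int_0^yw\,dM^\gamma-Z_n(y)+J_n(y)(\gamma-\gamma_0)\Big|\lesssim|\gamma-\gamma_0|^2P_n[D^2G_1],\qquad\gamma\in U.
\]
With $J(y)=E[J_n(y)]$, we also have
\[
E\sup_y|J_n(y)-J(y)|\le\int E\big|P_n[wd_0^Tg_0R]-E[wd_0^Tg_0R]\big|\,d\Lambda_0\longrightarrow0 .
\]
Indeed, the integrand is $\lesssim E[D^2G_1]$, and it tends to $0$ at each $u$ by the law of large numbers in $L_1$. The last three displays give
\begin{align}\label{master}
\sup_y\big|\Psi_n(\w\gamma,y)-Z_n(y)+J(y)(\w\gamma-\gamma_0)\big|=\op\big(\rho_n(\w\gamma)\big).
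\end{align}

\paragraph{Conclusion.}
Split $Z_n$ into its upper block $Z_{n,1}\in\R^q$ and its last coordinate $Z_{n,2}$. The upper block of $J(\tau)$ is $I_0$, by (\ref{orth}), and the last row of $J(y)$ is $\mu(y)^T$. With probability tending to one, $\w\gamma$ is an interior maximizer, so that $\nabla L_n(\w\gamma)=0$. The upper block of (\ref{master}) at $y=\tau$ therefore reads
\[
I_0(\w\gamma-\gamma_0)=Z_{n,1}(\tau)+\op\big(|\w\gamma-\gamma_0|+n^{-1/2}\big).
\]
Since $I_0$ is invertible and $Z_{n,1}(\tau)=\Op(n^{-1/2})$ by (\ref{doob}), we get $\rho_n(\w\gamma)=\Op(n^{-1/2})$, and (\ref{res1}) follows. The last coordinate of (\ref{master}) is then (\ref{res2}). Finally, Section \ref{appB} shows that
\begin{align}\label{B3}
n^{1/2}\big(Z_{n,1}(\tau),Z_{n,2}\big)\text{ converges weakly in }\R^q\times\ell^\infty(\R_{\ge0})\text{ to }(\zeta,\xi),\tag{B.3}
\end{align}
where $\zeta\sim\mathcal N(0,I_0)$, and $\xi$ is a tight centred Gaussian process, independent of $\zeta$, with covariance $v(\min(y,y'))$. By (\ref{res1}), (\ref{res2}) and the continuous mapping theorem, $n^{1/2}(\w\gamma-\gamma_0,\w\Lambda-\Lambda_0)$ converges weakly to $(I_0^{-1}\zeta,\ \xi-\mu^TI_0^{-1}\zeta)$. This gives the remaining assertions. \qed

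\section{Proofs of statements (\ref{B1}) to (\ref{B3})}\label{appB}

\paragraph{Proof of (\ref{B1}):}
Fix $\gamma\in B$. On $A_n$,
\[
|L_n(\gamma)-P_n\ell_\gamma|\le a^{-1}P_n\int|\w Q_\gamma-Q_\gamma|\,dN .
\]
By (\ref{mean}) and the Cauchy--Schwarz inequality, the right-hand side has expectation
\[
a^{-1}\int E\big[|\w Q_\gamma-Q_\gamma|\,\w Q_0\big]\,d\Lambda_0\le a^{-1}\theta_0\,n^{-1/2}E[G_1^2].
\]
Hence $L_n(\gamma)\to L(\gamma)$ in probability.

If $|\gamma-\gamma'|\le\epsilon$, then $|\log g_\gamma-\log g_{\gamma'}|\le\omega_\epsilon:=\min\{\epsilon c_1/m,\ \log(G_1/m)\}$. It follows that
\[
|L(\gamma)-L(\gamma')|\le E[\omega_\epsilon]+b\epsilon/a\quad\text{and, on }A_n,\quad|L_n(\gamma)-L_n(\gamma')|\le P_n\omega_\epsilon+b\epsilon/a .
\]
A finite $\epsilon$-net of $B$ then gives $\sup_B|L_n-L|\le2E[\omega_\epsilon]+2b\epsilon/a+\op(1)$. By dominated convergence, $E[\omega_\epsilon]\to0$ as $\epsilon\to0$, and both claims follow. \qed

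\paragraph{Proof of (\ref{B2}):}
We check the two conditions of Lemma \ref{lem}. Let $\gamma,\gamma'\in U$ be deterministic. Then $|d_\gamma|\le D$ and
\[
|d_\gamma-d_{\gamma'}|\le\frac{|\nabla g_\gamma-\nabla g_{\gamma'}|}{m}+\frac{G_2|g_\gamma-g_{\gamma'}|}{m^2}\le D|\gamma-\gamma'| .
\]
When $\chi(u)=1$, the map $\gamma\mapsto\nabla\w Q_\gamma(u)$ is bounded by $b$ and $b$-Lipschitz on $U$. Moreover, $(s,z)\mapsto(z/s,1/s)$ is bounded and Lipschitz on $[a,b]\times\{|z|\le b\}$. Consequently,
\begin{gather}
|H_\gamma|\lesssim D,\qquad|H_\gamma-H_{\gamma'}|\lesssim D|\gamma-\gamma'|,\label{Hlip}\\
|H_0|\lesssim\chi\,\big(|\w Q_0-Q_0|+|\nabla\w Q_0-\nabla Q_0|\big).\label{Hzero}
\end{gather}

For the first condition, write
\[
H_\gamma\,dM^\gamma-H_{\gamma'}\,dM^{\gamma'}=(H_\gamma-H_{\gamma'})(dN-g_\gamma R\,d\Lambda_0)-H_{\gamma'}(g_\gamma-g_{\gamma'})R\,d\Lambda_0 .
\]
By (\ref{gbound}) and (\ref{Hlip}), $W_n$ is Lipschitz on $U$ with a constant $\lesssim P_n[\delta D+D^2G_1]$. This constant is $\Op(1)$, because $E[\delta D]\le\theta_0E[DG_1]<\infty$ by (\ref{mean}).

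For the second condition, note that $\w Q_0(u)$ and $\nabla\w Q_0(u)$ are sample means with expectations $Q_0(u)$ and $\nabla Q_0(u)$. As $\chi P_n[g_0R]\le b$, (\ref{Hzero}) gives
\[
\|H_0\|^2\lesssim\int E\big[|\w Q_0-Q_0|^2+|\nabla\w Q_0-\nabla Q_0|^2\big]\,d\Lambda_0\le n^{-1}\theta_0E[G_1^2+c_1^2].
\]
Since $\|D\|^2\le\theta_0E[D^2G_1]$, it follows from (\ref{Hlip}) that $\|H_\gamma\|\lesssim\rho_n(\gamma)$. The process $H_\gamma$ is predictable, because $\gamma$ is deterministic. In $dM^\gamma=dM-(g_\gamma-g_0)R\,d\Lambda_0$, we treat the first term by (\ref{doob}), and the second by (\ref{gbound}) and the Cauchy--Schwarz inequality. This yields
\[
E[W_n(\gamma)]\le\|H_\gamma\|\,\big(2n^{-1/2}+\|D\|\,|\gamma-\gamma_0|\big)\lesssim\rho_n(\gamma)^2 .
\]
Lemma \ref{lem}, with $\gamma_n=\w\gamma$, now gives (\ref{B2}). \qed

\paragraph{Proof of (\ref{B3}):}
The process $Z_n$ is an average of independent, identically distributed, centred and square integrable processes. The central limit theorem gives the convergence of the finite dimensional laws. The covariances follow from (\ref{iso}) and the orthogonality of martingale increments, and those between the two blocks vanish by (\ref{orth}).

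A sequence of bounded processes with convergent finite dimensional laws has a tight weak limit in $\ell^\infty$ provided that, for all $\epsilon,\epsilon'>0$, the index set has a finite partition for which the limit superior of the probability of an oscillation larger than $\epsilon$ within some cell is at most $\epsilon'$ \citep[Theorem 18.14]{vdv1998}. The $q$ coordinates of $Z_{n,1}(\tau)$ can be given one cell each. So only the martingale $\xi_n=n^{1/2}Z_{n,2}$ matters, and it is constant on $[\tau,+\infty)$.

As $v$ is continuous, we can choose $0=y_0<\dots<y_k=\tau$ with $v(y_j)-v(y_{j-1})=\sigma^2:=v(\tau)/k$. Doob's inequality for the submartingale $(|\xi_n(y)-\xi_n(y_{j-1})|-\epsilon)_+$, $y\ge y_{j-1}$, gives
\[
\PP\Big(\sup_{y_{j-1}\le y\le y_j}|\xi_n(y)-\xi_n(y_{j-1})|>2\epsilon\Big)\le\epsilon^{-1}E\big(|\xi_n(y_j)-\xi_n(y_{j-1})|-\epsilon\big)_+ .
\]
The increment on the right is bounded in $L_2$ and converges in law to $V\sim\mathcal N(0,\sigma^2)$. The right-hand side therefore tends to $\epsilon^{-1}E(|V|-\epsilon)_+\le\epsilon^{-4}E[V^4]=3\sigma^4/\epsilon^4$. Summing over $j$, the limit superior of the probability that $\xi_n$ oscillates by more than $4\epsilon$ within some cell is at most $3v(\tau)^2/(k\epsilon^4)$. This is arbitrarily small for large $k$. \qed

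\section{A technical lemma on Lipschitz random functions}\label{appC}

\begin{lemma}\label{lem}
Let $U\subset\R^q$ be an open ball centred at $\gamma_0$, and let $\rho_n(\gamma)=|\gamma-\gamma_0|+n^{-1/2}$. Let $W_n$ be nonnegative random functions on $U$ such that
\begin{enumerate}[(i)]
\item $W_n$ is Lipschitz with a constant $\kappa_n=\Op(1)$;
\item for some constant $K$, $E[W_n(\gamma)]\le K\rho_n(\gamma)^2$ for every $n$ and every $\gamma\in U$.
\end{enumerate}
Then $W_n(\gamma_n)=\op(\rho_n(\gamma_n))$ for any random sequence $\gamma_n\in U$ that tends to $\gamma_0$ in probability.
\end{lemma}

\begin{proof}
For $r>0$ smaller than the radius of $U$, put
\[
V_n=\int_{|\gamma-\gamma_0|\le r}\frac{W_n(\gamma)}{\rho_n(\gamma)^{q+1}}\,d\gamma .
\]
Having continuous paths, $W_n$ is jointly measurable. With $\nu$ the volume of the unit ball, Fubini's theorem and (ii) give
\[
E[V_n]\le K\int_{|t|\le r}|t|^{1-q}\,dt=Kq\nu r .
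\]

Fix $0<\epsilon<1<\kappa$ and write $s=\rho_n(\gamma_n)$. Suppose that $W_n(\gamma_n)>2\epsilon s$, $\kappa_n\le\kappa$ and $2s\le r$. On the ball with centre $\gamma_n$ and radius $\epsilon s/\kappa$ we have $\rho_n\le2s$, so this ball lies in the domain of integration. On the same ball, $W_n\ge\epsilon s$ by (i). Hence
\[
V_n\ge\nu\Big(\frac{\epsilon s}{\kappa}\Big)^q\frac{\epsilon s}{(2s)^{q+1}}=\nu\kappa^{-q}(\epsilon/2)^{q+1},
\]
and $s$ has cancelled. Since $\PP(2s>r)\to0$, Markov's inequality yields
\[
\limsup_n\PP\big(W_n(\gamma_n)>2\epsilon\rho_n(\gamma_n)\big)\le Kq\kappa^q(2/\epsilon)^{q+1}\,r+\limsup_n\PP(\kappa_n>\kappa).
\]
Let $r\to0$, and then $\kappa\to\infty$.
\end{proof}

\end{document}
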